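\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\autinf}[1]{\mathrm{Aut}^{(\infty)}(\sigma_{#1})}
\newcommand{\inertinf}[1]{\mathrm{Inert}^{(\infty)}(\sigma_{#1})}

\title{A short proof of simplicity for the stabilized inert automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartman, Kra, and Schmieding proved that the stabilized inert automorphisms of
a full shift form a simple group, and Salo found a shorter proof that applies
to all mixing shifts of finite type. We give a simpler, self-contained proof.
It uses the factorization of an inert automorphism into two block
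permutations, which we prove by counting rays, and one commutator computed in
a finite symmetric group. With minor changes, the argument covers mixing
shifts of finite type.
\end{abstract}

\maketitle

\section{Simplicity in the stabilized setting}

\subsection{Stabilized automorphisms and stabilized inerts}
Let $\A$ be an alphabet with $n\geq 2$ symbols, and let $\sigma_n$ be the left
shift on $X_n=\A^\Z$. The \emph{stabilized automorphism group} $\autinf{n}$
consists of the homeomorphisms of $X_n$ that commute with some positive power
of $\sigma_n$. It acts on Krieger's dimension group, and the kernel of this
action is the group $\inertinf{n}$ of \emph{stabilized inert automorphisms}.
The inert subgroup of the ordinary automorphism group is residually
finite~\cite{BLR}, but after stabilization no proper quotient remains except
the trivial one:

\begin{theorem}[{Hartman, Kra, and Schmieding~\cite[Theorem 1.2]{HKS}}]
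\label{th:main}
The group $\inertinf{n}$ is simple for every $n\geq 2$.
\end{theorem}

Our purpose is to give a short proof of this theorem, starting from the
definitions. The only group theory needed is that a nontrivial normal subgroup
of a finite symmetric group of degree at least five contains the alternating
group.

In the earlier proofs, the central task is to find a nontrivial block
permutation, or a map of similar form, in a given normal subgroup.
In~\cite{HKS} this is done using Goursat's Lemma, Jordan's Theorem on primitive
groups, and a long case analysis. Salo~\cite{Salo} replaced all of this by a
commutator with a local permutation repeated along a sparse lattice. His proof
is the simplest that we know of, and it applies to many subshifts over
residually finite groups. It develops a calculus of \emph{gates} and of their
infinite products, the \emph{gate lattices}, and shows that the even gate
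lattices generate a simple group. This group is then identified with the group
generated by all gate lattices, and finally with the stabilized inerts. Both
proofs rely on generation results for inert automorphisms that go back to
Wagoner~\cite{Wagoner}.

We keep Salo's idea of a sparse commutator, but we factor before taking it. By
a result of Boyle~\cite{Boyle} and Kari~\cite{Kari}, an inert automorphism is a
product $\phi=\beta\alpha$ of two block permutations. For a suitable involution
$\tau$, the identity
\[
\beta^{-1}(\tau\phi\tau\phi^{-1})\beta
   =(\beta^{-1}\tau\beta)(\alpha\tau\alpha^{-1})
\]
has an element of the normal closure of $\phi$ on the left, and two elements of
one finite symmetric group on the right. This replaces the calculus of gates.
We then factor an arbitrary inert automorphism on a grid aligned with this
element, and each of the two factors lands in a finite symmetric group that the
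normal closure already meets. No intermediate infinite group has to be shown
simple, perfect, or normal. We also prove the factorization itself, which takes
two paragraphs, and so Wagoner's Theorem is not needed.

The other ingredients have the following sources. The stairs in the proof of
the factorization are Kari's~\cite{Kari}. The parity observation in
Lemma~\ref{lemma:fill} appears in~\cite[Lemma 5.3]{HKS}. Testing
noncommutation with a transposition and a periodic point, as in
Lemma~\ref{lemma:meet}, is a device used by Epperlein and
Schmieding~\cite[Section 2.2]{ES} to compute centralizers.

The saving does not come from restricting to full shifts. The same argument
proves Salo's one-dimensional theorem:

\begin{theorem}[Salo~\cite{Salo}]
\label{th:sft}
If $(X_A,\sigma_A)$ is a mixing shift of finite type with positive entropy,
then $\inertinf{A}$ is simple.
\end{theorem}

\subsection{Guide to the paper}
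Section~\ref{sec:background} contains the definitions. Theorem~\ref{th:main} is
proved in Section~\ref{sec:full}, where we also deduce the description of the
abelianization of $\autinf{n}$ given in~\cite{HKS}. Section~\ref{sec:sft},
which is not needed for full shifts, gives the changes that yield
Theorem~\ref{th:sft}.

\section{Background and notation}
\label{sec:background}

We write $\sigma$ for $\sigma_n$, and compose maps from right to left.

\subsection{Ranges}
An integer $r\geq 1$ is a \emph{range} for $\phi\in\autinf{n}$ if $\phi$
commutes with $\sigma^r$ and, for every $i$, both $\phi(x)_i$ and
$\phi^{-1}(x)_i$ are determined by $x_{i-r}\ldots x_{i+r}$. Ranges exist: if
$\phi$ commutes with $\sigma^k$, apply uniform continuity to the coordinates
$0,\ldots,k-1$ of $\phi^{\pm1}(x)$, and take $r$ to be a large multiple of $k$.
Every positive multiple of a range is a range.

\subsection{Rays and inert automorphisms}
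We recall Krieger's definition~\cite{Krieger} in the case of a full shift
(see~\cite[Sections 2.3 and 3.4]{HKS}, where rays are indexed one unit
differently). A \emph{$k$-ray} is the set of points that agree with a given
point at all coordinates $i<k$, and a \emph{beam} is a finite union of rays.
If a beam $W$ is a union of $d$ distinct $k$-rays, its \emph{size} is
$dn^{-k}$. This does not depend on $k$, as each $k$-ray splits into $n$
distinct $(k+1)$-rays.

Size identifies the dimension group with $\Z[1/n]$. Each $\phi\in\autinf{n}$
takes beams to beams and multiplies their sizes by a positive unit $\pi(\phi)$
of $\Z[1/n]$. The homomorphism $\pi$ is the \emph{stabilized dimension
representation}, and $\inertinf{n}$ is its kernel. Thus $\phi$ is inert exactly
when it preserves the size of every beam.

\subsection{Block permutations}
Given $L\geq 1$ and $j\in\Z$, cut $\Z$ into the intervals $[j+kL,\,j+(k+1)L)$,
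$k\in\Z$. A permutation of $\A^L$ acts on $X_n$ by being applied on all of
these intervals at once. The resulting \emph{block permutations} form a group
\[
P(L,j)\cong\sym(\A^L).
\]
They commute with $\sigma^L$ and take $k$-rays onto $k$-rays whenever
$k\equiv j \pmod L$, and so they are inert. Merging consecutive intervals shows
that
\begin{equation}
\label{eq:nest}
P(L,j)\subset P(L',j')\quad\text{whenever $L$ divides both $L'$ and $j'-j$.}
\end{equation}

\section{Simplicity for full shifts}
\label{sec:full}

\subsection{Normal subgroups and block permutations}
We use the following factorization twice. Its proof is given in
Section~\ref{sec:factor}.

\begin{lemma}[Boyle~\cite{Boyle}, Kari~\cite{Kari}]
\label{lemma:factor}
Let $r$ be a range for $\phi\in\inertinf{n}$, and set $m=3r$. Then
$\phi=\beta\alpha$ for some $\alpha\in P(2m,0)$ and $\beta\in P(2m,m)$.
\end{lemma}

\begin{lemma}
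\label{lemma:meet}
Every nontrivial normal subgroup $N$ of $\inertinf{n}$ contains a nontrivial
element of $P(L,0)$ for some $L$.
\end{lemma}

\begin{proof}
Let $\id\neq\phi\in N$. Periodic points are dense, so $\phi$ moves some
periodic point $p$. Choose a range $r$ for $\phi$ with $\sigma^r(p)=p$, and
write $\phi=\beta\alpha$ as in Lemma~\ref{lemma:factor}, with $m=3r$. Set
$I_k=[km,(k+1)m)$.

Both $p$ and $\phi(p)$ are fixed by $\sigma^m$. Hence $p$ reads the same word
$w$ on every $I_k$, and $\phi(p)$ reads the same word $w'\neq w$ on every
$I_k$. As $n^m\geq 3$, some transposition of $\A^m$ moves $w$ and fixes $w'$.
Let $\tau\in P(4m,0)$ be the involution that applies this transposition on each
$I_{4k+1}$ and changes nothing else. Then $\tau$ moves $p$ and fixes $\phi(p)$,
so $\phi\tau(p)\neq\phi(p)=\tau\phi(p)$. Thus $\tau$ and $\phi$ do not commute,
and
\[
\zeta=\beta^{-1}(\tau\phi\tau\phi^{-1})\beta
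     =(\beta^{-1}\tau\beta)(\alpha\tau\alpha^{-1})
\]
is a nontrivial element of $N$.

The factor $\alpha\tau\alpha^{-1}$ lies in $P(4m,0)$, since $\alpha$ and $\tau$
do. The map $\beta$ acts separately on the intervals $I_{2k+1}\cup I_{2k+2}$,
and $\tau$ acts trivially on those with $k$ odd. So $\beta^{-1}\tau\beta$
applies one permutation on all the intervals $I_{4k+1}\cup I_{4k+2}$ and
changes nothing else. It too lies in $P(4m,0)$, and hence so does $\zeta$.
\end{proof}

\begin{lemma}
\label{lemma:fill}
Let $L\geq 2$. If a normal subgroup $N$ of $\inertinf{n}$ contains a nontrivial
element of $P(L,j)$, then it contains $P(L,j)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nest}, $N\cap P(2L,j)$ is a nontrivial normal subgroup of
$P(2L,j)\cong\sym(\A^{2L})$, and so it contains all the even permutations. A
permutation $\rho$ of $\A^L$ acts on $\A^{2L}=\A^L\times\A^L$ as
$(\rho\times\id)(\id\times\rho)$. This is even, as its two factors are
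conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $N$ be a nontrivial normal subgroup of $\inertinf{n}$, and use
Lemma~\ref{lemma:meet} to choose $\id\neq\zeta\in N\cap P(L,0)$. Let
$\psi\in\inertinf{n}$. Applying Lemma~\ref{lemma:factor} with a range divisible
by $L$, we have $\psi\in P(2m,m)P(2m,0)$ for some multiple $m$ of $L$.
By~\eqref{eq:nest}, $\zeta$ lies in both $P(2m,m)$ and $P(2m,0)$. By
Lemma~\ref{lemma:fill}, $N$ contains both of these groups, and so $\psi\in N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:factor}}
\label{sec:factor}
Replacing $\A$ by $\A^r$ and $\sigma$ by $\sigma^r$ changes neither the beams
nor their sizes, so we may assume that $r=1$. Write $y=\phi(x)$. Then $y_i$ is
determined by $x_{i-1}x_ix_{i+1}$, and $x_i$ by $y_{i-1}y_iy_{i+1}$, by rules
that do not depend on $i$. Define the \emph{stairs}
\[
u_i=(x_i,x_{i+1},y_{i+1},y_{i+2})\quad\text{and}\quad
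v_i=(y_i,y_{i+1},x_{i+1},x_{i+2}),
\]
and let $U$ and $V$ be the sets of values they take as $x$ runs over $X_n$.
These sets do not depend on $i$.

\subsubsection*{Counting the stairs}
Fix a $0$-ray $R$. Since $u_0$ is a function of $x_0\ldots x_3$, it takes every
value in $U$ on $R$. For $x\in R$, the stair $u_0$ determines
$(x_i)_{i\leq 1}$, hence $(y_i)_{i\leq 0}$, and hence all of $(y_i)_{i\leq 2}$.
Conversely, for any $x$, the sequence $(y_i)_{i\leq 2}$ determines
$(x_i)_{i\leq 1}$, and so it determines both $u_0$ and whether $x\in R$.
Therefore $\phi(R)$ is a disjoint union of $3$-rays, one for each element of
$U$, and its size is $|U|n^{-3}$. Since $R$ has size $1$ and $\phi$ is inert,
$|U|=n^3$. The same argument for $\phi^{-1}$ gives $|V|=n^3$.

\subsubsection*{The two factors}
Choose bijections $U\to\A^3$ and $V\to\A^3$, both denoted by a bar. The pair
$(u_0,v_3)$ consists of the symbols
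\[
\begin{array}{ccc|ccc}
x_0&x_1&   &   &x_4&x_5\\
   &y_1&y_2&y_3&y_4&
\end{array}
\]
It is determined by the word $x_0\ldots x_5$. It also determines this word,
because $y_1\ldots y_4$ determines $x_2x_3$. So
$x_0\ldots x_5\mapsto\bar u_0\bar v_3$ is an injective map from $\A^6$ to
itself, that is, a permutation. It defines some $\alpha\in P(6,0)$. Exchanging
the roles of $x$ and $y$, the map $y_3\ldots y_8\mapsto\bar v_3\bar u_6$ is a
permutation as well, and it defines some $\gamma\in P(6,3)$. By construction,
\[
\alpha(x)=\ldots\bar u_{-6}\,\bar v_{-3}\,\bar u_0\,\bar v_3\,\bar u_6\ldots
=\gamma(y),
\]
where the word with subscript $i$ begins at coordinate $i$. Thus
$\phi=\gamma^{-1}\alpha$, and we take $\beta=\gamma^{-1}$. \qed

\subsection{The abelianization}
The remaining structural results of~\cite{HKS} for full shifts follow at once.
Let $\omega(n)$ be the number of distinct primes dividing $n$.

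\begin{corollary}
The group $\inertinf{n}$ is both the commutator subgroup of $\autinf{n}$ and
the subgroup generated by the elements of finite order, and the quotient is
isomorphic to $\Z^{\omega(n)}$. In particular, $\omega(n)$ is an isomorphism
invariant of $\autinf{n}$.
\end{corollary}

\begin{proof}
The positive units of $\Z[1/n]$ form a free abelian group whose basis is the
set of primes dividing $n$. For such a prime $q$, write $\A$ as a product of
alphabets of sizes $q$ and $n/q$. Shifting only the first component to the left
takes a $0$-ray to a union of $q$ distinct $0$-rays. Hence $\pi$ is onto, and
the quotient is $\Z^{\omega(n)}$. It follows that $\inertinf{n}$ contains all
commutators and all elements of finite order. Conversely, $\inertinf{n}$ is
simple and nonabelian, so it is generated by commutators. By
Lemma~\ref{lemma:factor}, it is also generated by elements of finite order.
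\end{proof}

A complete classification of the groups $\autinf{n}$ up to isomorphism was
later obtained by Schmieding~\cite{Schmieding}.

\section{Mixing shifts of finite type}
\label{sec:sft}

\subsection{Notation}
Up to conjugacy, $X_A$ is the space of bi-infinite paths in the graph of a
primitive $\Z_+$-matrix $A\neq(1)$. All entries of $A^k$ tend to infinity with
$k$. Ranges, rays, and beams are defined as before. The \emph{type} of a
$k$-ray is the terminal vertex of its edge at coordinate $k-1$. If a beam $W$
is a union of $k$-rays, let $c_k(W)$ be the row vector counting them by type,
so that $c_{k+1}(W)=c_k(W)A$. A stabilized automorphism $\phi$ is inert if, for
every beam $W$, we have $c_k(\phi(W))=c_k(W)$ for all large $k$.

We now define $P(L,j)$ using the permutations of paths of length $L$ that
preserve both endpoints. It is a product of symmetric groups, with one
\emph{factor} for each ordered pair of vertices. For $k\equiv j\pmod L$, its
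elements take $k$-rays onto $k$-rays of the same type, and so they are inert.
The inclusion~\eqref{eq:nest} still holds.

\subsection{The three lemmas}
The first two lemmas need only some bookkeeping of endpoints.

\begin{lemma}
\label{lemma:carry}
For $\inertinf{A}$, Lemma~\ref{lemma:factor} holds for every sufficiently large
range $r$ for $\phi$, and Lemma~\ref{lemma:meet} holds as stated.
\end{lemma}

\begin{proof}
For each vertex $a$, fix a $0$-ray $R_a$ of type $a$. Since $\phi$ is inert,
for all large $r$ and all $a$ both $c_{3r}(\phi(R_a))$ and
$c_{3r}(\phi^{-1}(R_a))$ equal $c_{3r}(R_a)$, which is row $a$ of $A^{3r}$.
Take such a range $r$, replace $A$ by $A^r$, and follow
Section~\ref{sec:factor}. Say that $u_i$ runs from the initial vertex of $x_i$
to the terminal vertex of $y_{i+2}$, and that $v_i$ runs from the initial
vertex of $y_i$ to the terminal vertex of $x_{i+2}$.

On $R_a$, the values of $u_0$ are exactly the elements of $U$ that start at
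$a$. The counting argument matches those that end at $b$ with the $3$-rays of
type $b$ in $\phi(R_a)$, so there are $(A^3)_{a,b}$ of them. The same holds for
$V$. We can therefore choose bijections from $U$ and from $V$ to the set of
paths of length $3$ that preserve endpoints. Then
$x_0\ldots x_5\mapsto\bar u_0\bar v_3$ and
$y_3\ldots y_8\mapsto\bar v_3\bar u_6$ are endpoint-preserving injections from
the set of paths of length $6$ to itself, and the proof ends as before.

In the proof of Lemma~\ref{lemma:meet}, periodic points are still dense. Take
$r$ large enough that the factorization holds and that all entries of $A^m$ are
at least $3$. Then $w$ can be transposed with a path, other than $w$ and $w'$,
that has the same endpoints as $w$. Nothing else changes.
\end{proof}

The analog of Lemma~\ref{lemma:fill} needs a different parity count. It takes
the place of Salo's result~\cite{Salo} that the gate lattices over $\Z$
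generate a perfect group.

\begin{lemma}
\label{lemma:fillsft}
Let $N$ be a normal subgroup of $\inertinf{A}$, and let
$\id\neq\zeta\in N\cap P(L,0)$. Then $P(K,j)\subset N$ whenever $L$ divides
both $K$ and $j$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nest}, we may replace $K$ by a multiple. Every element of a finite
monoid has an idempotent power, so we may assume that all entries of $A^K$ are
at least $5$ and that the reduction $E$ of $A^K$ modulo $2$ satisfies $E^2=E$.

Let $j'$ be any multiple of $L$. As an element of $P(K,j')$, the map $\zeta$
moves some path of length $K$. Adding $K$ edges on the left and $2K$ on the
right, we can extend this path so that it joins any two given vertices. Hence
$\zeta$ has a nontrivial component in every factor $S$ of $P(4K,j')$. Since $S$
has trivial center, the commutator of $\zeta$ with some element of $S$ is a
nontrivial element of $N\cap S$, and so $N$ contains the alternating subgroup
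of $S$. Thus $N$ contains each element of $P(4K,j')$ that is even in every
factor.

Now let $\gamma\in P(K,j)$. Write $\gamma=(\gamma_1\gamma_2)(\gamma_3\gamma_0)$,
where $\gamma_i$ acts as $\gamma$ on the intervals $[j+kK,\,j+(k+1)K)$ with
$k\equiv i\pmod 4$ and changes nothing else. Let $D$ be the matrix over $\Z/2$
whose $(a,b)$ entry is the parity of $\gamma$ on the paths of length $K$ from
$a$ to $b$. In $P(4K,j)$, the map $\gamma_1$ acts as $\gamma$ on the second
quarter of a path, once for each choice of the other three quarters. Its matrix
of parities is therefore $EDE^2$, and similarly that of $\gamma_2$ is $E^2DE$.
These are equal, so $\gamma_1\gamma_2$ is even in every factor and lies in $N$.
The same computation in $P(4K,j+2K)$ shows that $\gamma_3\gamma_0\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sft}]
Let $N$ be a nontrivial normal subgroup of $\inertinf{A}$. By
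Lemma~\ref{lemma:carry}, $N$ contains a nontrivial element of some $P(L,0)$,
and every $\psi\in\inertinf{A}$ lies in $P(2m,m)P(2m,0)$ for some multiple $m$
of $L$. By Lemma~\ref{lemma:fillsft}, $\psi\in N$.
\end{proof}

\end{document}
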